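# Hitting times in Erdős–Rényi graphs to additive error o(1), down to the connectivity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the expected hitting time between two given vertices of $G(n,p)$ up to an additive error $o(1)$ whenever $np-\log n\to\infty$. It equals $2|E|$ times a continued fraction in the degrees, plus a tight correction from short paths and cycles, whose limit laws we find. We also prove two formulas that hold for all pairs simultaneously. One has error $o(1)$ from polylogarithmic degree on. The other uses only degrees and codegrees, and improves the best known error of a closed formula by a factor $\sqrt{np}$.

## 1. Introduction

Let $G\sim G(n,p)$ and $d=np$. We always assume $d-\log n\to\infty$, so that $G$ is connected with high probability (whp). Write $A$ for the adjacency matrix, $N(x)$ for the neighbourhood of $x$, and
$$d_x=|N(x)|,\qquad c_{xy}=|N(x)\cap N(y)|,\qquad M=2|E|.$$
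Let $H_{wv}$ be the expected time for simple random walk from $w$ to reach $v$. We write $X_n=O_{\mathbb P}(a_n)$ if $X_n/a_n$ is tight.

### Previous results

Put
$$h_{wv}=\frac{M}{d_v}-1+\frac{1-A_{vw}}{p}.$$

* Ottolini and Steinerberger [OS] proved for fixed $p$ that whp $H_{wv}=h_{wv}+O((\log n)^{3/2}/\sqrt n)$ for all $w\ne v$. They raised the question of an extension to decaying $p$. Ottolini [O] treated $np^8\gg\log^5n$.
* The best results I know are those of Granet, Joos and Schrodt [GJS]. They proved $H_{wv}=h_{wv}+O(\sqrt{\log n/(np^3)})$ for $n^{-1/2}\log n\le p\le 1-\Omega(\log^4n/n)$. For fixed $\kappa$ and $d\ge n^{1/\kappa}\log n$, they obtained the same error from a formula involving all walks of length at most $3\kappa+1$. The error becomes $O(\sqrt{\log n/d})$ if the transition probabilities of the walk are left unevaluated.
* For $d=n^{o(1)}$, the known formulas have error $n^{1-o(1)}$. The bound of von Luxburg, Radl and Hein [LRH] gives $H_{wv}=M/d_v+O(1/p)$ when all degrees are comparable. Sylvester [S] proved $H_{wv}\sim n$ for a fixed pair near the connectivity threshold.

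### New results

The first theorem directly strengthens the theorem of [OS].

**Theorem A.** *Fix $\alpha>0$ and let $d\ge(1+\alpha)\log n$. Whp, for all $w\neq v$,*
$$H_{wv}=\frac{M}{d_v}\left(1+\frac1d-\frac{A_{vw}}{d_w}-\frac{c_{vw}}{d\,d_w}\right)+O\!\left(\frac{\sqrt{\log n}}{np^2}\right).$$
*If also $p\le1-\alpha$, then whp*
$$\max_{w\ne v}|H_{wv}-h_{wv}|=\Theta\!\left(\sqrt{\frac{\log n}{np^3}}\right).$$
*The implied constants depend only on $\alpha$.*

For fixed $p$, the error drops from $\sqrt{\log n/n}$ to $\sqrt{\log n}/n$. By the second statement, the formula of [OS] is uniformly accurate to $o(1)$ exactly when $np^3\gg\log n$.

For smaller $p$ we need a new main term. Let $\mathbb T$ be the universal covering tree of $G$. For an edge $xy$, let $z_{xy}$ be the probability that simple random walk on $\mathbb T$, started at a lift of $y$, ever visits the adjacent lift of $x$. Then $z_{xy}=(d_y-\sum_{u\sim y,\,u\ne x}z_{yu})^{-1}$. The resistance in $\mathbb T$ from a lift of $v$ to infinity is
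$$R(v)=\frac1{d_v-\sum_{u\sim v}z_{vu}}=\cfrac1{d_v-\sum\limits_{u\sim v}\cfrac1{d_u-\sum\limits_{x\sim u,\,x\ne v}\cfrac1{d_x-\cdots}}}.$$
Set
$$K=\frac{\log n}{\log d},\qquad k=\max\{2,\lfloor K+\tfrac12\rfloor\},\qquad \lambda_j=\frac{d^j}{n},\qquad \varepsilon=\sqrt{\frac kd}+\frac1{\sqrt{\lambda_{k+1}}}.$$
Since $k=o(d)$ and $\lambda_{k+1}\ge\sqrt d$, we have $\varepsilon\to0$.

For $x\ne y$, let $W_j(x,y)$ be the number of (self-avoiding) paths of length $j$ from $x$ to $y$. Let $W_j(x,x)$ be twice the number of $j$-cycles through $x$, which is zero for $j\le2$. Our main result is the following.

**Theorem B.** *Let $np-\log n\to\infty$ and fix $w\ne v$. Then*
$$H_{wv}=M\,R(v)+\sum_{j=1}^k\frac{W_j(v,v)-W_j(v,w)}{\lambda_j}+O_{\mathbb P}(\varepsilon).$$

**Corollary.** *The sequence $Z=H_{wv}-MR(v)$ is tight. For $\lambda\in(0,\infty)$, let $\xi\sim\mathrm{Poi}(\lambda)$ and $\xi'\sim\mathrm{Poi}(\lambda/2)$ be independent. Then $Z$ converges in distribution to*

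1. $-1$, *if $p\to0$ and $np^2\to\infty$;*
2. $-\xi/\lambda$, *if $np^2\to\lambda$;*
3. $(2\xi'-\xi)/\lambda$, *if $k\ge3$ and $\lambda_k\to\lambda$;*
4. $0$, *if $np^2\to0$ and $\lambda_k$ tends to $0$ or $\infty$.*

Here $k$ may grow with $n$. The term $1/p$ in $h_{wv}$ comes from the second level of the continued fraction. The term $-1$ appears because there are paths, but no cycles, of length two.

Theorem B concerns a fixed pair. To cover all pairs with error $o(1)$, we need a larger degree and must weight the walks. Define
$$\Gamma_j(x,y)=R(x)\sum_\gamma\prod_{i=1}^j z_{\gamma_{i-1}\gamma_i},$$
where $\gamma$ ranges over non-backtracking walks of length $j$ from $x$ to $y$.

**Theorem C.** *There are absolute constants $C,c>0$ such that, if $d\ge(\log n)^C$, then whp for all $w\ne v$,*
$$H_{wv}=M\,R(v)+M\sum_{j=1}^k\big(\Gamma_j(v,v)-\Gamma_j(v,w)\big)+O(d^{-c}).$$

Tree approximations to hitting times appear, at leading order, in the physics literature [MS]. The vertex deletion in Section 5 is a form of the cavity method. Lifting to the cover to study mixing follows [LS], and the moment argument in Section 6 is in the spirit of [BCS].

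## 2. Preliminaries

Put $T=\lceil10K\rceil$ and $\eta=\sqrt{\log n}/d\le d^{-1/2}$. Then
$$2k\le T=O(k),\qquad T=o(d),\qquad Tp=O(1).$$
Let $P$ and $\tilde P$ be the transition operators on $G$ and $\mathbb T$. Write $\pi(x)=d_x/M$, and let $\tilde x$ denote a lift of $x$. On $\mathbb T$ we use the norm $\|f\|^2=\sum_a d_af(a)^2$.

Call $x$ *low* if $d_x<d/2$. By Chernoff's bound, this has probability at most $e^{-d/9}$.

**Lemma 1.** *There is an absolute constant $C$ such that the following hold whp, with $\rho=C/\sqrt d$. The graph is connected, all degrees are at most $4d$, and $M=nd(1+O(\eta))$. All nontrivial eigenvalues of $P$ have modulus at most $\rho$, and $\|\tilde P\|\le\rho$.*

*Proof.* Connectivity and the bounds on the degrees and on $M$ are standard. Hoffman, Kahle and Paquette [HKP, Theorem 1.1] show that, for fixed $\delta>0$ and $d\ge(\frac12+\delta)\log n$, whp all nontrivial eigenvalues of the walk on the giant component are $O(d^{-1/2})$. It remains to bound $\tilde P$.

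Call $x$ *tiny* if $d_x<d/20$. Chernoff's bound gives $\mathbb P(\mathrm{Bin}(n-3,p)<d/20)=O(e^{-0.8d})$. So the expected number of pairs of tiny vertices within distance two is $O(nd^2e^{-1.6d})=o(1)$. Assume there are none.

Root $\mathbb T$. Assign each edge with a tiny endpoint to its other endpoint, and each remaining edge to its endpoint farther from the root. Every vertex receives at most two edges, and tiny vertices receive none. If $ab$ is assigned to $a$, use
$$2|f(a)f(b)|\le\sqrt d\,f(a)^2+f(b)^2/\sqrt d.$$
Summing over edges gives $|\langle f,\tilde Pf\rangle|\le41d^{-1/2}\|f\|^2$. ∎

We work on this event, although expectations over $G$ are not conditioned on it. For large $n$ we have $\rho^T\le n^{-4}$. The spectral theorem gives
$$\left|\frac{P^t(x,y)}{\pi(y)}-1\right|\le\frac{M\rho^t}{\sqrt{d_xd_y}}.\tag{1}$$
Define the symmetric kernel
$$F(x,y)=\sum_{t\ge0}\left(\frac{P^t(x,y)}{\pi(y)}-1\right).$$
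Let $\mathbf d=(d_x)_x$ and $L=\operatorname{diag}(\mathbf d)-A$. Telescoping gives the first identity below, and the first-step equations for hitting times then give the second:
$$LF(\cdot,y)=M\mathbf 1_y-\mathbf d,\qquad H_{xy}=F(y,y)-F(x,y).\tag{2}$$

On $\mathbb T$, let $g(a,b)=\sum_{t\ge0}\tilde P^t(a,b)/d_b$, and let $g_T$ be the same sum over $t\le T$. Then $R(x)=g(\tilde x,\tilde x)$. If $b$ is the end of the lift of a non-backtracking walk $\gamma$ from $x$, then $g(\tilde x,b)=R(x)\prod_i z_{\gamma_{i-1}\gamma_i}$. Lemma 1 gives
$$\|g(a,\cdot)\|^2\le4/d_a,\qquad\|g(a,\cdot)-g_T(a,\cdot)\|\le n^{-4},\tag{3}$$
$$\frac1{d_y}\le z_{xy}\le R(y)\le\frac{1}{d_y(1-\rho^2)}.\tag{4}$$
For (4), note that $R(y)$ is the expected number of steps from $\tilde y$ to a given neighbour, for the walk started at $\tilde y$. Also, returns on a tree occur only at even times.

## 3. Proof of Theorem A

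Whp all degrees are $\Theta(d)$. We claim that whp, for all $x,y$ (possibly equal) and with $S=N(x)\cap N(y)$,
$$\sum_{u\in S}(d_u-d)=O(d^2\eta),\qquad\sum_{u\in S}(d_u-d)^2=O(d^2),\qquad \mathbf 1_{N(x)}^\top A\mathbf 1_{N(y)}=p\,d_xd_y+O(d^2\eta).\tag{5}$$

Condition on the edges at $x$ and $y$, with $d_x,d_y\le4d$. For $u\in S$ we have $d_u-d=X_u+O(1)$, where $X_u$ is the centred degree of $u$ in $G-\{x,y\}$. For $\phi$ supported on $S$,
$$\sum_u\phi_uX_u=\sum_{\{a,b\}\cap\{x,y\}=\emptyset}(\phi_a+\phi_b)(A_{ab}-p).$$
The summands are independent and bounded by $2\|\phi\|_\infty$, and the variance is at most $2d\|\phi\|_2^2$.

Bernstein's inequality with $\phi=\mathbf 1_S$ gives the first bound in (5), with failure probability $O(n^{-3})$. For a unit vector $\phi$, the sum is $O(d)$ with failure probability $e^{-10d}$. A union bound over a $\frac12$-net of size at most $5^{4d}$ gives the second bound.

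In the third expression, edges at $x$ or $y$ contribute $O(d)$. The rest is a sum of $O(d^2)$ independent variables in $[0,2]$, with mean $pd_xd_y+O(d)$, so Hoeffding's inequality applies. A union bound over $x,y$ proves (5).

Since $\frac1{d_u}=\frac1d-\frac{d_u-d}{d^2}+\frac{(d_u-d)^2}{d^2d_u}$, we get
$$\sum_{u\in S}\frac1{d_u}=\frac{c_{xy}}d+O(\eta),\qquad\text{so}\qquad\frac{P^2(x,y)}{\pi(y)}=\frac{Mc_{xy}}{d\,d_xd_y}+O(\eta/p).\tag{6}$$

Next let $Q=A-\mathbf d\mathbf d^\top/M$ and $f_x(u)=A_{xu}/d_u$. Then
$$\frac{P^3(x,y)}{\pi(y)}-1=\frac M{d_xd_y}f_x^\top Qf_y.$$
In Euclidean norms, $\|Q\|\le4d\rho=O(\sqrt d)$ and $\|f_x\|_2=O(d^{-1/2})$. By (5), $\|f_x-\mathbf 1_{N(x)}/d\|_2=O(1/d)$. Hence
$$f_x^\top Qf_y=d^{-2}\,\mathbf 1_{N(x)}^\top Q\mathbf 1_{N(y)}+O(1/d)=O(\eta).$$
The last step uses the third bound in (5), together with $\mathbf d^\top\mathbf 1_{N(x)}=dd_x(1+O(\eta))$ and $M=nd(1+O(\eta))$.

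By (1), the terms of $F$ with $t\ge4$ sum to $O(n/d^2)$. Therefore, for all $x,y$,
$$F(x,y)=\frac M{d_xd_y}\Big(d_x\mathbf 1_{x=y}+A_{xy}+\frac{c_{xy}}d\Big)-3+O(\eta/p).\tag{7}$$
Since $c_{vv}=d_v$, the first statement follows from (2).

For the second statement, put $\delta=\sqrt{\log n/d}$, so that $\delta/p=\sqrt{\log n/(np^3)}$ and $\eta=o(\delta)$. Whp $d/d_x=1+O(\delta)$ and $c_{xy}/d=p+O(\delta)$ for all $x\neq y$. Substituting these into the first statement gives $H_{wv}=h_{wv}+O(\delta/p)$.

For the lower bound, note that $\sum_w\pi(w)H_{wv}=F(v,v)$ and $\pi(N(v))=(d_v/n)(1+O(\eta))$. By (7),
$$\sum_{w\ne v}\pi(w)(H_{wv}-h_{wv})=\frac{(n-d_v)(d-d_v)}{d\,d_v}+O(\eta/p).$$
Fix a set of $\lfloor\sqrt n\rfloor$ vertices. Their degrees into its complement are independent binomials. For small $c=c(\alpha)>0$, each exceeds $d+c\sqrt{d\log n}$ with probability at least $n^{-1/4}$. So whp some $v$ has $d_v-d\ge c\delta d$. Since also $n-d_v\ge\alpha n/2$, the last display has modulus $\Omega(\delta/p)$ for this $v$. ∎

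## 4. Three estimates

The weight of a vertex sequence $\omega=(\omega_0,\dots,\omega_t)$ is
$$\mathrm{wt}(\omega)=\prod_{i<t}\frac{A_{\omega_i\omega_{i+1}}}{d_{\omega_i}},\qquad\text{with }0/0=0.$$
A closed walk is *essential* if erasing backtracks does not reduce it to a point. Let $q_t(x)$ be the total weight of essential closed walks of length $t$ at $x$. Thus $q_t(x)=P^t(x,x)-\tilde P^t(\tilde x,\tilde x)$.

**Lemma 2.** *Uniformly for $t\le T$, we have $\mathbb E\sum_xq_t(x)=O(1)$.*

*Proof.* Call a step *old* if its edge was traversed earlier, and *new* otherwise. A new step to a previously visited vertex is *closing*. An essential walk has a closing step, since otherwise its trace is a tree. Rotating a closed walk preserves both its weight and whether it is essential.

We use the following fact: if $Y\ge0$ is nonincreasing in the edge indicator $A_e$, then $\mathbb E[YA_e]\le p\,\mathbb EY$.

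*Walks visiting a low vertex.* At the cost of a factor $t$, rotate the walk to start at a low vertex $x$. There are at most $t^2$ choices for the time and endpoint of its first closing step. Apply the fact to $Y=\mathbf 1_{x\text{ low}}\mathrm{wt}(\omega)$, where $\omega$ is the part before that step. The total expected weight is at most $t^3np\,e^{-d/9}=o(1)$.

For all other walks, $\mathrm{wt}$ equals the weight $\overline{\mathrm{wt}}$ defined with $\max(d_x,d/2)$ in place of $d_x$. Extending a sequence by one step multiplies its expected $\overline{\mathrm{wt}}$ by at most

* $1$, when summed over all steps;
* $2t/d$, when summed over old steps;
* $2p/d=2/n$, for a new step with prescribed endpoint, by the fact above. Closing steps therefore give at most $2t/n$ in total.

*Walks in which at least $t/3$ edges are used exactly once.* At least a third of the rotations of such a walk end with a new step, whose endpoint is prescribed. These walks contribute at most $3\cdot n\cdot2/n=6$.

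*The remaining walks.* They use at most $2t/3$ distinct edges. So they have at least $t/3$ old steps, as well as a closing step. Summing over the $3^t$ patterns of step types bounds their contribution by
$$n\,3^t\,\frac{2t}n\Big(\frac{2t}d\Big)^{t/3}=2t\Big(\frac{54t}d\Big)^{t/3}=O(1),$$
because $T=o(d)$. ∎

We have $F(x,x)-MR(x)=\sum_t(q_t(x)/\pi(x)-1)$. Truncate this series and the series for $F$ at $T$, using (1) and (3). With Lemma 2, this gives
$$\sum_{x,y}\pi(x)\pi(y)|F(x,y)|=O(T),\qquad\sum_x\pi(x)|F(x,x)-MR(x)|=O_{\mathbb P}(T).\tag{8}$$

Say that a walk *winds* if its lift visits two different lifts of one vertex. It then contains an essential closed subwalk. So the stationary walk winds by time $T$ with probability at most
$$T\sum_{t\le T}\sum_x\pi(x)q_t(x)=O_{\mathbb P}(T^2/n).\tag{9}$$

**Lemma 3.**
$$\sum_{\substack{x\ne y\\ \operatorname{dist}(x,y)\ge k-2}}\pi(x)\pi(y)\left|F(x,y)+k+1-\sum_{j=1}^k\frac{W_j(x,y)}{\lambda_j}\right|=O_{\mathbb P}(\varepsilon).$$

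*Proof.* For these pairs, $P^t(x,y)$ and $W_t(x,y)$ vanish when $t<\max(1,k-2)$. So it suffices to prove
$$\sum_{x\ne y}\pi(x)\pi(y)\left|\frac{P^t(x,y)}{\pi(y)}-\frac{W_t(x,y)}{\lambda_t}\right|=O_{\mathbb P}(\varepsilon)\tag{10}$$
for each positive $t\in\{k-2,k-1,k\}$, and
$$\sum_{t>k}\sum_x\pi(x)\|P^t(x,\cdot)-\pi\|_1=O_{\mathbb P}(\varepsilon).\tag{11}$$

*Degrees along a path.* Condition on a given path of length $t\le k$ being present in $G$. Let $Y=\prod_{x\in I}d/d_x$, where $I$ is any subset of its vertices. We have $d_x\ge1+X_x$, where $X_x$ counts the neighbours of $x$ off the path. The $X_x$ are independent binomials with mean $\mu=d-O(1)$. For such a variable $X$,
$$\mathbb E\frac1{(X+1)^2}\le\mathbb E\frac1{(X+1)(X+2)}+\mathbb E\frac3{(X+1)(X+2)(X+3)}\le\frac1{\mu^2}+\frac3{\mu^3}.$$
Jensen's inequality gives $\mathbb EY\ge(1+2/d)^{-k-1}$. Hence
$$\mathbb EY^2\le1+O(k/d),\qquad\mathbb E|Y-1|=O(\sqrt{k/d}).\tag{12}$$

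*Proof of (10).* A walk that is not a path either backtracks or winds. For the stationary walk, each step is a backtrack with probability at most $\sum_x\pi(x)/d_x=n/M$. By (9), walks that are not paths contribute $O_{\mathbb P}(k/d+T^2/n)$.

Paths contribute at most
$$\frac1{Md^{t-1}}\sum_\gamma\left|\prod_{0<i<t}\frac d{d_{\gamma_i}}-\frac{nd}M\cdot\frac{d_{\gamma_0}d_{\gamma_t}}{d^2}\right|.$$
The expected number of paths is at most $nd^t$. Given $\gamma\subset G$, we have $\mathbb E|d_{\gamma_0}d_{\gamma_t}/d^2-1|=O(d^{-1/2})$. Now (10) follows from (12), $nd/M=1+O(\eta)$ and Markov's inequality.

*Proof of (11).* By (1), we may discard $t>T$. Start the walk at $x$, and let $\tau$ be the first time its lift is at distance $k$ from $\tilde x$. Let $\mu_{x,s}(y)$ be the probability that $\tau=s$, the walk is then at $y$, and it has not wound by then.

On this event, the geodesic from $\tilde x$ to the lifted position projects to a path $\gamma$ of length $k$. By (4), the lifted walk ever reaches the end of the lift of a given $\gamma$ with probability
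$$\prod_{i<k}z_{\gamma_{i+1}\gamma_i}\le(1-\rho^2)^{-k}\,\mathrm{wt}(\gamma)\le2\,\mathrm{wt}(\gamma).$$
Thus $\mu_{x,s}\le2\nu_x$, where $\nu_x(y)$ is the total weight of paths of length $k$ from $x$ to $y$. By reversibility,
$$\sum_x\pi(x)\|\nu_x/\pi\|^2_{L^2(\pi)}=\sum_{\gamma,\gamma'}\mathrm{wt}(\gamma)\,\mathrm{wt}(\text{reverse of }\gamma'),$$
where $\gamma,\gamma'$ range over paths of length $k$ with the same start and the same end.

Pairs $\gamma\ne\gamma'$ form essential closed walks, so they contribute at most $\sum_xq_{2k}(x)$. By (12) and Cauchy–Schwarz, pairs $\gamma=\gamma'$ contribute $O(nd^k\cdot d^{-2k})$ in expectation. Therefore
$$\sum_x\pi(x)\|\nu_x/\pi\|^2_{L^2(\pi)}=O_{\mathbb P}(1+1/\lambda_k).\tag{13}$$

For $k<t\le T$, set $s_t=k+\lfloor(t-k-1)/2\rfloor$. Write $\mathbf P_x$ for the law of the walk. The Markov property and Lemma 1 give
$$\|P^t(x,\cdot)-\pi\|_1\le2\sum_{s=k}^{s_t}\rho^{t-s}\|\nu_x/\pi\|_{L^2(\pi)}+2\mathbf P_x(\text{winds by time }T)+2\mathbf P_x(\tau>s_t).$$
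Sum over $t$ and average over $x\sim\pi$. By (13), the first term gives $O_{\mathbb P}(\rho\sqrt{1+1/\lambda_k})$. By (9), the second gives $O_{\mathbb P}(T^3/n)$.

For the third term, let $b$ count the steps among the first $T$ in which the lift moves towards $\tilde x$. For the stationary walk, $b$ has mean at most $Tn/M$. If $\tau>s_t$, then $s_t-2b<k$, and this holds for at most $4b$ values of $t$. So the third term gives $O(T/d)$. All three contributions are $O_{\mathbb P}(\varepsilon)$. ∎

**Lemma 4.** *Fix $v\ne w$ and $2\le j\le T$. Let $\beta,\beta'$ range over the edge sets of $j$-paths from $v$ to $w$ and of $j$-cycles through $v$ in the complete graph. Then*
$$\Delta_j:=\sum_{\beta\ne\beta',\ \beta\cap\beta'\ne\emptyset}p^{|\beta\cup\beta'|}=O(j\lambda_j^2/d).$$

*Proof.* Fix $\beta$, and traverse $\beta'$ from $v$ to its end, which is $v$ or $w$. Choose the positions of the $s$ shared edges, where $1\le s<j$. Specify $\beta'$ forwards from $v$ and backwards from its end, stopping on either side of its last unshared edge. Each shared step has at most two choices, so there are at most $2^sn^{j-s-1}$ possibilities. Hence
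$$\sum_{\beta'}p^{|\beta'\setminus\beta|}\le2\lambda_j\big((1+2/d)^j-1\big)=O(j\lambda_j/d).$$
Finally, $\sum_\beta p^j\le2\lambda_j$. ∎

Let $W$ be $W_j(v,w)$, or $W_j(v,v)$ with $j\ge3$. Then $\lambda_j(1-O(j^2/n))\le\mathbb EW\le\lambda_j$. Chebyshev's inequality and Lemma 4 give
$$W/\lambda_j=1+O_{\mathbb P}\big(\sqrt{j/d+1/\lambda_j}\big).\tag{14}$$

## 5. Proof of Theorem B

First suppose $d>n^{3/4}$, so that $k=2$. By (4) and (6),
$$MR(v)=\frac M{d_v}\Big(1+\frac1d\Big)+O(\eta/p),$$
and $\eta/p=o(d^{-1/2})$. Also $M/(d_vd_w)=p^{-1}(1+O_{\mathbb P}(d^{-1/2}))$, and each $W_j(v,w)/\lambda_j$ has mean at most one. The result now follows from Theorem A.

From now on let $d\le n^{3/4}$. Then $\sum_{j<k}\lambda_j\to0$, so whp
$$W_j(v,v)=W_j(v,w)=0\quad\text{for all }j<k.\tag{15}$$
Let $G'=G-v$ and $N=N(v)$. Primes on $F,M,R,L,\mathbf d,\pi,g,q$ refer to $G'$. The proofs in Sections 2 and 4 apply unchanged to $G'\sim G(n-1,p)$, with the same values of $d,k,T,\lambda_j$.

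**Step 1: sampling.** The set $N$ is a $p$-random set independent of $G'$. By symmetry, we may take $w$ to be an independent uniform vertex of $G'$. Whp $N\cup\{w\}$ contains no low vertex of $G'$. Also $d_v=d(1+O_{\mathbb P}(d^{-1/2}))$, and vertices that are not low have $\pi'(x)\ge1/(3n)$.

For any $f\ge0$ determined by $G'$, Markov's inequality given $G'$ therefore yields
$$\begin{aligned}\frac1{d_v^2}\sum_{u\ne u'\in N}f(u,u')+\frac1{d_v}\sum_{u\in N}f(u,w)&=O_{\mathbb P}\Big(\sum_{x,y}\pi'(x)\pi'(y)f(x,y)\Big),\\ \frac1{d_v}\sum_{u\in N}f(u,u)&=O_{\mathbb P}\Big(\sum_x\pi'(x)f(x,x)\Big).\end{aligned}\tag{16}$$

**Step 2: an exact formula.** Define two symmetric matrices indexed by $N$:
$$B=I+\big(F'(u,u')/M'\big)_{u,u'\in N},\qquad B^0=I+\operatorname{diag}\big(R'(u)\big)_{u\in N}.$$
Evaluate the terms $t=0,1$ of $F'$ directly and use (1) for $t\ge2$. This shows that $B-I$ has diagonal entries $O(1/d)$ and off-diagonal entries $O(1/d^2)$. Together with (4), both $B-I$ and $B^0-I$ have absolute row sums $O(1/d)$.

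By the Neumann series, there are vectors $\theta,\theta^0$, each with sum one, and scalars $\mathcal E,\mathcal E^0$ such that
$$B\theta=\mathcal E\mathbf 1,\qquad B^0\theta^0=\mathcal E^0\mathbf 1,\qquad\theta_u,\ \theta_u^0,\ \mathcal E^0=\frac{1+O(1/d)}{d_v}.\tag{17}$$

On $G'$, put $\psi(x)=M'\mathcal E-\sum_{u\in N}\theta_uF'(x,u)$, and extend $\theta$ by zero. By (17), $\psi=M'\theta$ on $N$. By (2), $L'\psi=\mathbf d'-M'\theta$. Consequently
$$\big(L'+\operatorname{diag}(\mathbf 1_N)\big)(1+\psi)=\mathbf d'+\mathbf 1_N.$$
These are exactly the first-step equations for the hitting times of $v$ in $G$. Hence
$$H_{wv}=1+M'\mathcal E-\sum_{u\in N}\theta_uF'(u,w).\tag{18}$$

**Step 3: evaluation.** By (17), $\mathcal E-\mathcal E^0=(\theta^0)^\top(B-B^0)\theta$. That is,
$$M'(\mathcal E-\mathcal E^0)=\sum_{u\ne u'}\theta_u^0\theta_{u'}F'(u,u')+\sum_u\theta^0_u\theta_u\big(F'(u,u)-M'R'(u)\big).$$
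By (8) and (16), the last sum is $O_{\mathbb P}(T/d)$. For the same reason, replacing every $\theta_u$ and $\theta^0_u$ by $1/d_v$, in the first sum and in (18), costs $O_{\mathbb P}(T/d)$. Thus
$$H_{wv}=1+M'\mathcal E^0+\frac1{d_v^2}\sum_{u\ne u'}F'(u,u')-\frac1{d_v}\sum_uF'(u,w)+O_{\mathbb P}(\varepsilon).$$

By (15), each pair in these sums consists of distinct vertices at distance at least $k-2$ in $G'$. So Lemma 3 applies through (16). Paths of length $j$ in $G'$ between vertices of $N$ correspond to oriented $(j+2)$-cycles through $v$. Paths of length $j$ from $N$ to $w$ correspond to $(j+1)$-paths from $v$ to $w$. Using (15) again,
$$\frac1{d_v^2}\sum_{u\ne u'}F'(u,u')=-(k+1)+\frac{d^2}{d_v^2}\sum_{j=k}^{k+2}\frac{W_j(v,v)}{\lambda_j}+O_{\mathbb P}(\varepsilon),$$
$$\frac1{d_v}\sum_uF'(u,w)=-(k+1)+\frac d{d_v}\sum_{j=k}^{k+1}\frac{W_j(v,w)}{\lambda_j}+O_{\mathbb P}(\varepsilon).$$
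Each ratio $W_j/\lambda_j$ here is $O_{\mathbb P}(1)$. By (14), the three ratios with $j>k$ equal $1+O_{\mathbb P}(\varepsilon)$. Moreover, $M=M'+2d_v$ and (17) give $M\mathcal E^0=M'\mathcal E^0+2+O(1/d)$. We conclude that
$$H_{wv}=M\mathcal E^0+\frac{W_k(v,v)-W_k(v,w)}{\lambda_k}+O_{\mathbb P}(\varepsilon).\tag{19}$$

**Step 4: replacing $\mathcal E^0$ by $R(v)$.** Delete from $\mathbb T$ all lifts of $v$ except $\tilde v$, and let $\mathbb T^0$ be the component of $\tilde v$. It consists of $\tilde v$ joined, for each $u\in N$, to the root $\tilde u$ of a copy of the cover of $G'$. Its resistance to infinity is
$$\Big(\sum_{u\in N}\frac1{1+R'(u)}\Big)^{-1}=\mathcal E^0.$$
By Rayleigh monotonicity, $R(v)\le\mathcal E^0$.

For the other direction, $g$ is the inverse of the Laplacian of $\mathbb T$, so every $f\in\ell^2(\mathbb T)$ satisfies
$$R(v)\ge2f(\tilde v)-\sum_{ab\in E(\mathbb T)}(f(a)-f(b))^2.$$
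Take $f(\tilde v)=\mathcal E^0$, take $f=\theta_u^0\,g'(\tilde u,\cdot)$ on the copy rooted at $\tilde u$, and take $f=0$ outside $\mathbb T^0$. The energy of $f$ inside $\mathbb T^0$ is $\sum_u(\theta_u^0)^2(1+R'(u))=\mathcal E^0$. Exactly one edge leaves $\mathbb T^0$ at each lift of a vertex of $N$ other than the roots $\tilde u$, and no other edges leave it. Hence
$$0\le\mathcal E^0-R(v)\le\sum_{u,u'\in N}(\theta_u^0)^2\,\sigma(u,u'),\qquad \sigma(x,y):=\sum_{a\ne\tilde x,\ a\text{ lifts }y}g'(\tilde x,a)^2.\tag{20}$$

By (3), $\sum_{x,y}\pi'(x)\pi'(y)\sigma(x,y)\le4n/M'^2$. By (16), the terms of (20) with $u\ne u'$ therefore sum to $O_{\mathbb P}(1/(nd^2))$.

For the diagonal terms, $g'\le2$ and (3) give
$$\sigma(x,x)\le4\sum_{a\ne\tilde x,\ a\text{ lifts }x}g'_T(\tilde x,a)+2n^{-8}=\frac4{d'_x}\sum_{t\le T}q'_t(x)+2n^{-8}.$$
By Lemma 2, $\sum_x\pi'(x)\sigma(x,x)=O_{\mathbb P}(T/(nd))$. By (16), the terms of (20) with $u=u'$ sum to $O_{\mathbb P}(T/(nd^2))$.

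Thus $M(\mathcal E^0-R(v))=O_{\mathbb P}(T/d)$. Together with (15) and (19), this proves Theorem B. ∎

**Proof of the Corollary.** Each ratio $W_j/\lambda_j$ has mean at most one. Either $k=2$ or (15) holds whp, so $Z$ is tight.

In all four cases (15) holds whp, so only the term $j=k$ matters. Cases 1 and 4 follow from (14) when $\lambda_k\to\infty$, and from the first moment when $\lambda_k\to0$.

For cases 2 and 3, use the Chen–Stein bound [AGG, Theorem 2]. It shows that the indicators $\mathbf 1_{\beta\subset G}$, with $\beta$ as in Lemma 4 for $j=k$, are within total variation distance
$$O\Big(\Delta_k+\sum_{\beta\cap\beta'\neq\emptyset}p^{2k}\Big)=O(\Delta_k+\lambda_kp^k)=o(1)$$
of independent Poisson variables with the same means. The expected number of paths tends to $\lambda$. The expected number of cycles tends to $\lambda/2$ if $k\ge3$, and is zero if $k=2$. ∎

## 6. Proof of Theorem C

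We do not optimise the constants. Assume $d\ge(\log n)^{5000}$ and put $\delta=d^{-1/2000}$. Let $\mathcal N_j(x,y)$ count non-backtracking walks of length $j$ from $x$ to $y$.

**Lemma 5.** *Whp, $\mathcal N_j(x,y)=\lambda_j(1+O(\delta))$ for all $x,y$ (possibly equal) and all $k<j\le T$.*

*Proof. Lower bound.* We have $\mathcal N_j(x,y)\ge W:=W_j(x,y)$. Janson's inequality [JLR, Theorem 2.14], Lemma 4 and $\lambda_j\ge\sqrt d$ give
$$\mathbb P\big(W\le(1-\delta)\mathbb EW\big)\le\exp\Big(-\frac{c\,\delta^2\lambda_j^2}{\lambda_j+\Delta_j}\Big)\le e^{-c'\delta^2\sqrt d}\le n^{-3}.$$

*Upper bound.* Let $r=\max(1,\lfloor K/10\rfloor)$, so that $T\le220r$. Call a graph *thin* if it has at most two non-backtracking walks with any given ends and any given length at most $r$. Subgraphs of thin graphs are thin.

We first show that $G$ is thin whp. This is trivial for $r=1$, so let $r\ge2$. In a connected graph with at most one cycle, a non-backtracking walk is determined by its ends, its length and its direction around the cycle. So if $G$ is not thin, it contains a tree on $a\le3r$ vertices with two additional edges. The expected number of these is at most
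$$\sum_{a\le3r}\binom na a^{a+2}p^{a+1}\le\frac{(3r)^3(ed)^{3r+1}}n\le n^{-0.6+o(1)}.$$

Now put $s=d^{1/1000}$ and $m=\lfloor s/(T+1)\rfloor$. Then
$$\mathbb E\big[\mathcal N_j(x,y)^m\mathbf 1_{G\text{ thin}}\big]\le\sum p^{|E(\omega^1\cup\dots\cup\omega^m)|},$$
where the sum is over $m$-tuples of non-backtracking $j$-step walks from $x$ to $y$ in the complete graph whose union is thin. Each tuple visits at most $s$ vertices.

Sum over the walks one at a time. Give a step weight $p$ if its edge is new to the tuple so far, and weight $1$ otherwise. The possible next steps always have total weight at most $d+s$. Given the preceding walks, there are two cases for the next one.

* It has no new edge. It then lies in the thin union of the preceding walks. Cutting it into at most $220$ pieces of length at most $r$ shows that there are at most $(2s)^{220}$ choices.
* Its last new edge is at step $j-h$. The earlier steps have total weight at most $(d+s)^{j-h-1}$. If $h\ge1$, the following step is old and is not a reversal, so step $j-h$ ends at a vertex already seen. The same holds for all later steps, and the final vertex is prescribed. So for every $h\ge0$, the last $h+1$ steps have total weight at most $ps^h$.

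Each walk therefore contributes a factor of at most
$$(2s)^{220}+p(d+s)^{j-1}\sum_{h\ge0}(s/d)^h\le\lambda_j\big(1+O(d^{-1/4})\big)\le\lambda_j(1+\delta).$$
By Markov's inequality,
$$\mathbb P\big(G\text{ thin},\ \mathcal N_j(x,y)>\lambda_j(1+\delta)^2\big)\le(1+\delta)^{-m}\le n^{-3}.$$
A union bound over $x,y,j$ finishes the proof. ∎

Let $\Gamma_j^T(v,y)$ be the sum of $g_T(\tilde v,a)$ over the lifts $a$ of $y$ at distance $j$ from $\tilde v$. The same sum with $g$ is $\Gamma_j(v,y)$. Lifting walks to $\mathbb T$ and using (1) and (2), we obtain
$$H_{wv}=M\sum_{j=0}^T\big(\Gamma^T_j(v,v)-\Gamma^T_j(v,w)\big)+O(n^{-2}).$$

Whp all degrees are $d(1+O(\sqrt{\log n/d}))$. Hence there are $O(d^{k-1})=O(n)$ non-backtracking walks of length at most $k$ with given ends. By (3), replacing $\Gamma^T_j$ by $\Gamma_j$ for all $j\le k$ costs $O(Mn\cdot n^{-4})=O(1/n)$. The term $j=0$ is then $MR(v)$.

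Now let $k<j\le T$, and let $a$ be the end of the lift of a non-backtracking walk $\gamma$ of length $j$ from $v$. Then
$$\prod_{i=0}^j\frac1{d_{\gamma_i}}\le g_T(\tilde v,a)\le g(\tilde v,a)\le\prod_{i=0}^jR(\gamma_i).$$
By (4), both products equal $d^{-j-1}(1+O(T\sqrt{\log n/d}))$. Lemma 5 therefore gives $M\Gamma_j^T(v,y)=1+O(\delta)$ for all $v$ and $y$. The terms with $j>k$ cancel up to a total error $O(T\delta)=O(d^{-1/4000})$. ∎
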